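\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\title{Bootstrapping and quadratic harnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\EE{\mathbb{E}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\tD{\widetilde{\Delta}}
\newcommand\Var{\operatorname{Var}}
\newcommand\re{\operatorname{Re}}

\begin{document}

\begin{abstract}
The integrability conjecture for quadratic harnesses is proved by
induction on the order of the moments.
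The hyperbolic Askey--Wilson integral produces quadratic
harnesses throughout the range $|1-\gamma|<2\sqrt{\sigma\tau}$, and these
show that the moment bounds are sharp. As a consequence, Askey--Wilson
processes are characterized by their first two conditional moments, with
no further integrability assumption.
\end{abstract}

\maketitle

\section{Introduction}

Quadratic harnesses \cite{BMW} are square-integrable processes
$(X_t)_{t>0}$ with linear regressions and quadratic conditional
variances, governed by five constants $\eta$, $\theta$, $\sigma$, $\tau$
and $\gamma$. Among them are Brownian motion, the centered Poisson and
gamma processes, and the Askey--Wilson processes \cite{BW10}, which
describe the stationary state of the open exclusion process \cite{BW17}.
Their link with orthogonal polynomials, and the uniqueness theorems which
come from it, require moments of every order. The definition supplies only
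two.

In \cite{BMW} Bryc, Matysiak and Weso{\l}owski show that all moments exist
when $\sigma\tau=0$, and that the number of finite moments tends to
infinity as $\sigma\tau\to0$. In \cite{Bryc} Bryc obtains the moments of
order up to $c/\sqrt{\sigma\tau}$ for a small constant $c$, asks for the
optimal constant, and records the following conjecture.

\begin{conj}
\label{conj}
Let $(X_t)$ be a quadratic harness with $\sigma\tau<1$.
\begin{enumerate}
\item[(a)] If $\sigma\tau>0$ and
$1-2\sqrt{\sigma\tau}\le\gamma\le1+2\sqrt{\sigma\tau}$, then
$\EE|X_t|^p<\infty$ for $0<p<2+1/\sqrt{\sigma\tau}$.
\item[(b)] If $-1\le\gamma\le1-2\sqrt{\sigma\tau}$, then
$\EE|X_t|^p<\infty$ for all $p>0$.
\end{enumerate}
\end{conj}

Kim and Stanton \cite{KS}, following Berg and Ismail \cite{BI}, reach the
moments of the Askey--Wilson polynomials \cite{AW} by bootstrapping. They
climb a hierarchy of measures, each obtained from the previous one by
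inserting a factor, and connection coefficients carry the mixed moments
from one level to the next. Our two arguments share with theirs the step of inserting a factor.

The first proves Conjecture~\ref{conj}. Here the level is the number
of moments known to be finite, and the inserted factor is an even power of
the process. The connection coefficients between two times, found in
Proposition~\ref{prop:conn}, evaluate the mixed moments at one level, and
an inequality involving three times lifts us to the next. The outcome is
Theorem~\ref{thm:main}, an explicit criterion for each integer moment,
which contains part (b). Part (a) is Theorem~\ref{thm:frac}, and needs only
the lowest level. No Markov property is assumed.

The second is constructive. The examples we know of with
$\sigma\tau>0$ have $\gamma\le1-2\sqrt{\sigma\tau}$ \cite{BW10,BW16} or
$\gamma=1+2\sqrt{\sigma\tau}$ \cite{BW12}. By inserting factors into the
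hyperbolic Askey--Wilson integral we build quadratic harnesses for every
$\gamma$ strictly between these values, see Theorem~\ref{thm:exist}. They
show that both parts of the conjecture are best possible, and that in this
range our criterion for integer moments is exact.

Finally, Theorem~\ref{thm:unique} removes the moment hypothesis from the
uniqueness theorem for Askey--Wilson processes.

Throughout we write $\rho=\sqrt{\sigma\tau}$. Our notation for harnesses is
close to that of \cite{BMW}, where $\gamma$ is called $q$.

\section{Quadratic harnesses and connection coefficients}
\label{sec:conn}

Let $(X_t)_{t>0}$ be a real process, and put $X_0=0$. Let $\FF_s$ be the
$\sigma$-field generated by $\{X_r:r\le s\}$, let $\GG_u$ be the one
generated by $\{X_r:r\ge u\}$, and let $\FF_{s,u}$ be generated by both.
For $s<u$ we set
\[
\Delta_{s,u}=\frac{X_u-X_s}{u-s},\qquad
\tD_{s,u}=\frac{uX_s-sX_u}{u-s}.
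\]
Given $\eta,\theta\in\mathbb{R}$, $\sigma,\tau\ge0$ and
$\gamma\le1+2\rho$, let
\[
K(a,b)=1+\eta a+\theta b+\sigma a^2+\tau b^2-(1-\gamma)ab,\qquad
D(s,u)=u(1+\sigma s)+\tau-\gamma s.
\]
Since $D(s,u)=(u-s)(1+\sigma s)+\sigma s^2+(1-\gamma)s+\tau$, we have
$D(s,u)>0$ for $0\le s<u$.

\begin{defn}
A square-integrable process with $\EE X_t=0$ and $\EE X_sX_t=\min(s,t)$ is
a \emph{quadratic harness} with parameters
$(\eta,\theta,\sigma,\tau,\gamma)$ if, for $0<s<t<u$,
\begin{align}
\label{eq:mean}
\EE[X_t|\FF_{s,u}]&=\tD_{s,u}+t\Delta_{s,u},\\
\label{eq:var}
\Var[X_t|\FF_{s,u}]&=\frac{(t-s)(u-t)}{D(s,u)}\,K(\tD_{s,u},\Delta_{s,u}).
\end{align}
\end{defn}

In $L^2$ we have $X_s\to0$ as $s\to0$ and $X_u/u\to0$ as $u\to\infty$.
Hence \eqref{eq:mean} and \eqref{eq:var} remain true for $s=0$, and for
$s<t$ we get the one-sided formulas
\begin{align}
\label{eq:forward}
\EE[X_t|\FF_s]&=X_s, &
\EE[(X_t-X_s)^2|\FF_s]&=\frac{t-s}{1+\sigma s}\,(1+\eta X_s+\sigma X_s^2),\\
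\label{eq:backward}
\EE[X_s|\GG_t]&=\frac st X_t, &
\EE[(X_t-X_s)^2|\GG_t]&=\frac{(t-s)^2}{t^2}X_t^2+
\frac{s(t-s)}{t+\tau}\Big(1+\frac{\theta X_t}t+\frac{\tau X_t^2}{t^2}\Big).
\end{align}
From \eqref{eq:backward} and $X_s=X_t-(X_t-X_s)$ it follows that
\begin{equation}
\label{eq:back2}
\EE[X_s\Delta_{s,t}|\GG_t]=\frac{s}{t(t+\tau)}\,(X_t^2-\theta X_t-t).
\end{equation}

Three simple facts will be used without comment. Let $p\ge2$.
\begin{itemize}
\item If $\EE|X_t|^p$ is finite for one $t>0$, it is finite for all $t$, by
Jensen's inequality applied to the two regressions above.
\item In that case $t\mapsto X_t$ is continuous in $L^p$. Indeed it is
continuous in $L^2$, and the martingale property makes $|X_t|^p$ uniformly
integrable on bounded intervals.
\item For $c>0$ the process $X_{ct}/\sqrt c$ is a quadratic harness with
parameters $(\sqrt c\,\eta,\theta/\sqrt c,c\sigma,\tau/c,\gamma)$. So if
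$\sigma\tau>0$ we may arrange that $\sigma=\tau=\rho$.
\end{itemize}

We shall need \eqref{eq:var} in a bilinear form, a version of the
$q$-commutation relation of \cite{BMW}.

\begin{lem}
For $0\le s<t<u$,
\begin{multline}
\label{eq:bilinear}
D(s,u)\,\EE[\Delta_{s,t}\Delta_{t,u}|\FF_{s,u}]
=\Delta_{s,u}\big((1+\sigma s)X_u+(\sigma u-\gamma)X_s\big)-\sigma X_sX_u\\
-1-\eta X_s-(\theta-\eta s)\Delta_{s,u}.
\end{multline}
\end{lem}
\begin{proof}
Let $Z=X_t-\EE[X_t|\FF_{s,u}]$. Then
$\Delta_{s,t}=\Delta_{s,u}+Z/(t-s)$ and
$\Delta_{t,u}=\Delta_{s,u}-Z/(u-t)$. So the left side equals
$D(s,u)\Delta_{s,u}^2-K(\tD_{s,u},\Delta_{s,u})$. Substituting
$X_s=\tD_{s,u}+s\Delta_{s,u}$ and $X_u=\tD_{s,u}+u\Delta_{s,u}$ in the
right side gives the same expression.
\end{proof}

The levels of our hierarchy are described by the sequence
\begin{equation}
\label{eq:sigma}
\sigma_0=0,\qquad
\sigma_{j+1}=\frac{\sigma+\gamma\sigma_j}{1-\tau\sigma_j},
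\end{equation}
which is continued for as long as $\tau\sigma_j<1$. Up to normalization
this recurrence appears in \cite{BMW}.

\begin{defn}
An integer $m\ge2$ is \emph{admissible} if $\tau\sigma_j<1$ for
$0\le j\le m-2$.
\end{defn}

\begin{lem}
\label{lem:sigma}
Let $\sigma\tau<1$ and $\gamma\ge-1$. Then each $\sigma_j$ which is defined
is nonnegative. If also $\gamma\le1-2\rho$, every $m\ge2$ is admissible.
\end{lem}
\begin{proof}
The derivative of $f(x)=(\sigma+\gamma x)/(1-\tau x)$ has the sign of
$\gamma+\sigma\tau$. If this is negative, $f$ maps $[0,\sigma]$ into itself,
because $f(0)=\sigma$ and $f(\sigma)=\sigma(1+\gamma)/(1-\sigma\tau)\ge0$.
Both claims follow.

Otherwise $f$ is nondecreasing, so $f(x)\ge\sigma$ when $x\ge0$ and
$\tau x<1$. This proves the first claim. For the second, if $\rho=0$ then
$\tau\sigma_j=0$ for all $j$. If $\rho>0$, the point $x_*=\rho/\tau$
satisfies $f(x_*)=x_*(\rho+\gamma)/(1-\rho)\le x_*$. Thus
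$\tau\sigma_j\le\tau x_*=\rho<1$ for all $j$.
\end{proof}

Our basic tool expands a power of the process at one time in the powers at
an earlier time. When all moments exist such expansions are in \cite{BMW}.
What matters here is that each degree is obtained from the lower ones
without using any higher moment.

\begin{prop}
\label{prop:conn}
Let $\sigma\tau<1$ and $\gamma\ge-1$. Suppose that $n$ is admissible and
that $\EE|X_t|^n<\infty$. Then for $0\le s<u$,
\[
\EE[X_u^k|\FF_s]=\mu_k(X_s;s,u)\quad(0\le k\le n),\qquad
\EE[\Delta_{s,u}X_u^k|\FF_s]=h_k(X_s;s,u)\quad(0\le k\le n-1).
\]
Here $\mu_k$ and $h_k$ are polynomials in $x$ of degrees at most $k$ and
$k+1$. Their coefficients are determined by the five parameters and are
continuous on $0\le s\le u$. Moreover
\begin{equation}
\label{eq:lead}
[x^k]\,\mu_k=c_k:=\prod_{j=0}^{k-1}\frac{1+\sigma_ju}{1+\sigma_js},\qquad
[x^{k+1}]\,h_k=\frac{\sigma_k}{1+\sigma_ks}\,c_k.
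\end{equation}
\end{prop}
\begin{proof}
We have $\mu_0=1$ and $h_0=0$. Once $\mu_k$ and $h_k$ are known we may take
$\mu_{k+1}=x\mu_k+(u-s)h_k$, whose top coefficient is $c_{k+1}$. So let
$1\le k\le n-1$, and assume that $h_0,\dots,h_{k-1}$ and
$\mu_0,\dots,\mu_k$ have been found. Put $\varsigma=\sigma_{k-1}$ and
$H=\EE[\Delta_{s,u}X_u^k|\FF_s]$.

Multiply \eqref{eq:bilinear} by $X_u^{k-1}$ and condition on $\FF_s$. The
left side becomes
\[
D(s,u)\,\EE[\Delta_{s,t}\,h_{k-1}(X_t;t,u)|\FF_s].
\]
Let $t\uparrow u$. The convergence holds in $L^1$, and the top coefficient
of $h_{k-1}(x;u,u)$ is $\varsigma/(1+\varsigma u)$. We obtain
\[
\frac{\varsigma D(s,u)}{1+\varsigma u}\,H
=(1+\sigma s)H+(\sigma u-\gamma)X_s\,h_{k-1}(X_s;s,u)
-\sigma X_s\,\mu_k(X_s;s,u)+Q(X_s),
\]
where $Q$ has degree at most $k$. It is a combination of
$h_0,\dots,h_{k-1}$, $\mu_{k-1}$ and $x\mu_{k-1}$ with continuous
coefficients. By \eqref{eq:sigma},
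\begin{equation}
\label{eq:pivot}
1+\sigma s-\frac{\varsigma D(s,u)}{1+\varsigma u}
=\frac{(1-\tau\sigma_{k-1})(1+\sigma_ks)}{1+\sigma_{k-1}u}>0,
\end{equation}
so we can solve for $H$. Its top coefficient, multiplied by
\eqref{eq:pivot}, equals
\[
\sigma c_k-(\sigma u-\gamma)\frac{\varsigma}{1+\varsigma u}\,c_k
=\frac{\sigma+\gamma\varsigma}{1+\varsigma u}\,c_k,
\]
and this is \eqref{eq:lead}.
\end{proof}

\section{Integrability}
\label{sec:int}

In this section $(X_t)$ is a quadratic harness. We truncate at a height
$M\ge1$, writing
\[
T(x)=\min(|x|,M).
\]
The letter $C$ denotes constants which do not depend on $M$ or on the times
involved.

We begin with Conjecture~\ref{conj}(a), for which two times are enough.

\begin{thm}
\label{thm:frac}
If $0<\sigma\tau<1$, then $\EE|X_t|^p<\infty$ for $0<p<2+1/\rho$.
\end{thm}
\begin{proof}
As $2+1/\rho>3$, we may assume that $p\ge3$, and also that
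$\sigma=\tau=\rho$. Let $g(x)=xT(x)^{p-2}$. We claim that for $x\ne y$
\begin{equation}
\label{eq:trap}
\frac{g(y)-g(x)}{y-x}\le\frac{p-1}2\,\big(T(x)^{p-2}+T(y)^{p-2}\big).
\end{equation}
If $xy\le0$, the left side is a convex combination of $T(x)^{p-2}$ and
$T(y)^{p-2}$. Otherwise we may take $0<x<y$, and the left side is the
average of $g'$ over $[x,y]$. On the part of this interval below $M$, the
function $g'(v)=(p-1)v^{p-2}$ is convex, so its average there is at most
the right side of \eqref{eq:trap}. On the part above $M$ we have
$g'=T(y)^{p-2}$. This proves the claim.

Take $x=X_s$ and $y=X_1$ with $s<1$. Multiply \eqref{eq:trap} by
$(y-x)^2/(1-s)$ and take expectations. By the regressions in
\eqref{eq:forward} and \eqref{eq:backward}, the left side is
$\EE[X_1g(X_1)]$. On the right we use the two conditional variances and let
$s\uparrow1$. The result is
\[
\EE\big[X_1^2\,T(X_1)^{p-2}\big]\le\frac{p-1}{2(1+\rho)}\,
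\EE\big[(2+(\eta+\theta)X_1+2\rho X_1^2)\,T(X_1)^{p-2}\big].
\]
The hypothesis on $p$ says that $(p-1)\rho<1+\rho$. For every
$\varepsilon>0$ we have
$(1+|x|)T(x)^{p-2}\le\varepsilon x^2T(x)^{p-2}+C_\varepsilon$. Therefore
$\EE[X_1^2T(X_1)^{p-2}]\le C$, and we let $M\to\infty$.
\end{proof}

The main result takes $\gamma$ into account.

\begin{thm}
\label{thm:main}
Let $\sigma\tau<1$ and $\gamma\ge-1$. If $m$ is admissible, then
$\EE|X_t|^m<\infty$.
\end{thm}

The proof rests on two lemmas. Let $R(x)=T(x)/x$ for $x\neq0$, let
$R(0)=1$, and define
\[
U(x,y)=(y-x)\big(T(x)-xR(y)\big).
\]
Note that $|R(x)|$ is a nonincreasing function of $|x|$, and that
$|R(x)|\le(1+T(x))/(1+|x|)$. If $r=\max(|x|,|y|)$, then
$T(x)\ge|x|R(r)$ and $T(y)\ge|y|R(r)$, with equality in at least one case.
Hence
\begin{equation}
\label{eq:lip}
|T(y)-T(x)|\le|y-x|\,R(r).
\end{equation}

\begin{lem}
\label{lem:U}
For all real $x,y,z$,
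\begin{gather}
\label{eq:two}
(y-x)\big(yT(x)-xT(y)\big)\ge0,\\
\label{eq:three}
U(x,y)\,U(z,y)\ge0,\\
\label{eq:Ubound}
|U(x,y)|\le2(y-x)^2|R(y)|.
\end{gather}
\end{lem}
\begin{proof}
The left side of \eqref{eq:two} vanishes if $xy=0$. Otherwise it equals
\[
x^2y^2\Big(\frac1x-\frac1y\Big)\big(R(x)-R(y)\big).
\]
This is nonnegative because $R(x)$, being $M/x$ cut off at $\pm1$, is a
nondecreasing function of $1/x$.

Now \eqref{eq:two} reads $yU(x,y)\ge0$, which gives \eqref{eq:three} for
$y\neq0$. For $y=0$ use $U(x,0)=x(x-T(x))\ge0$. Lastly,
\eqref{eq:Ubound} follows from \eqref{eq:lip} and
$T(x)-xR(y)=T(x)-T(y)+(y-x)R(y)$.
\end{proof}

From now on all times lie in $[1/2,1]$, and $s$ is the smallest of them. By
$o(1)$ we mean a quantity which, for fixed $M$, tends to $0$ as
$s\uparrow1$, uniformly in the other times. Put
\[
N_j=\EE\big[(1+|X_1|)^j(1+T(X_1))^2\big].
\]

\begin{lem}
\label{lem:error}
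Suppose that $\EE|X_t|^n<\infty$, where $n\ge2$. Let $s<t\le1$, $x=X_s$ and
$y=X_t$. Then for $0\le j\le n$,
\begin{equation}
\label{eq:err1}
\frac1{t-s}\,\EE\big|U(x,y)R(y)y^j\big|\le CN_j+o(1).
\end{equation}
If $i,k\ge0$ are integers with $i+k+1\le n$, and $f$ is a Borel function
with $|f(v)|\le(1+|v|)^i(1+T(v))$, then
\begin{equation}
\label{eq:err2}
\big|\EE\big[f(x)\,\Delta_{s,t}\,y^kT(y)\big]\big|\le CN_{i+k+1}+o(1).
\end{equation}
\end{lem}
\begin{proof}
Let $w_j(v)=(1+|v|)^{j-2}(1+T(v))^2$. By \eqref{eq:forward},
\eqref{eq:backward} and continuity in $L^n$,
\begin{equation}
\label{eq:err0}
\frac1{t-s}\,\EE\big[(y-x)^2(w_j(x)+w_j(y))\big]\le CN_j+o(1),
\qquad 0\le j\le n.
\end{equation}
By \eqref{eq:Ubound} we have $|U(x,y)R(y)y^j|\le2(y-x)^2w_j(y)$, which
proves \eqref{eq:err1}.

Next let $g(v)=v^kT(v)$. The martingale property allows us to replace
$g(y)$ by $g(y)-g(x)$ in \eqref{eq:err2}. With $r=\max(|x|,|y|)$,
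\[
|g(y)-g(x)|\le(k+1)\,|y-x|\,(1+r)^{k-1}(1+T(r)).
\]
For $k=0$ this follows from \eqref{eq:lip}, and for $k\ge1$ from
$|g'(v)|\le(k+1)|v|^{k-1}T(v)$. So the new integrand is at most
$C(y-x)^2w_{i+k+1}(r)/(t-s)$ in absolute value, and \eqref{eq:err0}
applies.
\end{proof}

We are ready to climb the hierarchy.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge2$ be even and suppose that $\EE X_t^n<\infty$. It is enough to
show that the moment of order $n+1$ is finite if $n+1$ is admissible, and
that the moment of order $n+2$ is finite if $n+2$ is admissible. In both
cases Proposition~\ref{prop:conn} applies. We write
\[
x=X_s,\quad y=X_t,\quad z=X_1\qquad(s<t<1),\qquad
a=\frac{\sigma_{n-1}}{1+\sigma_{n-1}},\qquad b=\frac1{1+\tau}.
\]
Thus $a$ is the coefficient of the $n$th power in $h_{n-1}(\,\cdot\,;1,1)$.
The inserted factor is $z^{n-2}\ge0$.

\medskip\noindent
\emph{The moment of order $n+1$.}
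Multiplying \eqref{eq:two} for the pair $(x,z)$ by $z^{n-2}$, we get
\[
\EE\big[x\Delta_{s,1}\,z^{n-2}T(z)\big]\le
\EE\big[T(x)\,\Delta_{s,1}z^{n-1}\big].
\]
Evaluate the left side by \eqref{eq:back2} and the right side by
Proposition~\ref{prop:conn}, and let $s\uparrow1$. This gives
\[
(b-a)\,\EE[z^nT(z)]\le C\,\EE\big[(1+|z|)^{n-1}T(z)\big]
\le C\,\EE(1+|z|)^n.
\]
Since $b-a=(1-\tau\sigma_{n-1})/((1+\tau)(1+\sigma_{n-1}))>0$, letting
$M\to\infty$ shows that $\EE|z|^{n+1}<\infty$.

\medskip\noindent
\emph{The moment of order $n+2$.}
Put $V=\EE[z^nT(z)^2]$ and $N=N_{n-1}$. Our goal is the bound $V\le CN$. We
write $A\doteq B$ when $|A-B|\le CN+o(1)$. For $s<t\le1$ define the mixed
moments
\[
\cA(s,t)=\EE\big[X_sT(X_s)\,\Delta_{s,t}\,X_t^{n-2}T(X_t)\big],\qquad
\cB(s,t)=\EE\big[T(X_s)\,\Delta_{s,t}\,X_t^{n-1}T(X_t)\big].
\]
By \eqref{eq:err2} they are at most $CN_n+o(1)$ in absolute value. In
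particular, for fixed $M$ they stay bounded as $s\uparrow1$.

Proposition~\ref{prop:conn} and \eqref{eq:back2} give
\begin{equation}
\label{eq:known}
\EE\big[T(x)^2\Delta_{s,1}z^{n-1}\big]\doteq aV,\qquad
\EE\big[X_s\Delta_{s,t}X_t^{n-2}T(X_t)^2\big]\doteq bV\quad(s<t\le1).
\end{equation}
Multiply \eqref{eq:two} for the pair $(x,z)$ first by $T(x)z^{n-2}$ and
then by $T(z)z^{n-2}$. In view of \eqref{eq:known}, we find
\begin{equation}
\label{eq:AB}
\cA(s,1)\le aV+CN+o(1),\qquad \cB(s,1)\ge bV-CN-o(1).
\end{equation}

Now multiply \eqref{eq:three} by $z^{n-2}/((t-s)(1-t))$ and expand. We
obtain $J_1\le J_2+J_3$, where
\begin{align*}
J_1&=\EE\big[\Delta_{s,t}\Delta_{t,1}\,T(x)T(z)\,z^{n-2}\big],\\
J_2&=\EE\big[\Delta_{s,t}\Delta_{t,1}\,R(y)\big(T(x)-xR(y)\big)\,z^{n-1}\big],\\
J_3&=\EE\big[\Delta_{s,t}\Delta_{t,1}\,xR(y)T(z)\,z^{n-2}\big].
\end{align*}
These expectations converge absolutely. For $J_1$ this is clear. For $J_2$
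and $J_3$, condition the absolute value on $\FF_t$. By
Proposition~\ref{prop:conn} and Jensen's inequality,
$\EE[|z|^j|\FF_t]\le C(1+|y|)^j$ for $j\le n$. Since
$|R(y)|\le(1+M)/(1+|y|)$, what remains is bounded by a multiple of
$(1+|x|+|y|)^n$; for $J_2$ we also use \eqref{eq:Ubound}.

Each of the three terms is evaluated by a different conditioning. For $J_1$
we condition on $\FF_{s,1}$ and use \eqref{eq:bilinear}. The term with
$(\theta-\eta s)\Delta_{s,1}$ is controlled by \eqref{eq:err2} with $i=0$
and $k=n-2$. Thus
\[
D(s,1)J_1\doteq(1+\sigma)\cB(s,1)+(\sigma-\gamma)\cA(s,1)-\sigma V.
\]
For $J_2$ we condition on $\FF_t$. By Proposition~\ref{prop:conn},
\eqref{eq:err1} and \eqref{eq:known},
\[
J_2=\frac{\EE[U(x,y)R(y)\,h_{n-1}(y;t,1)]}{t-s}
\doteq\frac{a\,\EE[U(x,y)R(y)y^n]}{t-s}
\doteq a\,\cB(s,t)-abV.
\]
For $J_3$ we condition on $\GG_t$. By \eqref{eq:back2}, and by
\eqref{eq:err2} with $f=T$ and $f=R$,
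\[
J_3=\frac s{t(t+\tau)}\,
\EE\big[\big(yT(y)-\theta T(y)-tR(y)\big)\Delta_{t,1}\,z^{n-2}T(z)\big]
\doteq b\,\cA(t,1).
\]
Let $\kappa=D(1,1)=1+\sigma+\tau-\gamma$. Multiplying $J_1\le J_2+J_3$ by
$D(s,1)>0$ gives
\begin{equation}
\label{eq:key}
(1+\sigma)\cB(s,1)+(\sigma-\gamma)\cA(s,1)-\sigma V
\le\kappa\big(a\cB(s,t)+b\cA(t,1)-abV\big)+CN+o(1).
\end{equation}

Keeping $M$ fixed, choose $s_i\uparrow1$ so that $\cA(s_i,1)$ and
$\cB(s_i,1)$ have limits $\cA$ and $\cB$. In \eqref{eq:key} take $s=s_i$
and $t=s_j$. Let $j\to\infty$, so that $\cB(s_i,s_j)\to\cB(s_i,1)$ by
continuity in $L^n$, and then let $i\to\infty$. We arrive at
\begin{equation}
\label{eq:limit}
(1+\sigma-\kappa a)\,\cB-(\kappa b+\gamma-\sigma)\,\cA
\le(\sigma-\kappa ab)V+CN.
\end{equation}
Both coefficients on the left are positive, since
\[
1+\sigma-\kappa a=\frac{(1-\tau\sigma_{n-1})(1+\sigma_n)}{1+\sigma_{n-1}},
\qquad
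\kappa b+\gamma-\sigma=\frac{1-\sigma\tau+(1+\gamma)\tau}{1+\tau}.
\]
We may therefore insert the bounds \eqref{eq:AB} into \eqref{eq:limit},
which yields
\[
\big((1+\sigma)b+(\sigma-\gamma)a-\sigma-\kappa ab\big)V\le CN.
\]
By \eqref{eq:sigma}, the coefficient of $V$ equals
\[
\frac{(1-\tau\sigma_{n-1})(1-\tau\sigma_n)}{(1+\sigma_{n-1})(1+\tau)},
\]
and this is positive because $n+2$ is admissible. Hence $V\le CN$.

Finally, for every $\varepsilon>0$ we have
$(1+|v|)^{n-1}(1+T(v))^2\le\varepsilon v^nT(v)^2+C_\varepsilon$, so that
$N\le\varepsilon V+C_\varepsilon$. Thus $V$ is bounded independently of
$M$, and $\EE z^{n+2}<\infty$ by monotone convergence.
\end{proof}

Combining Theorem~\ref{thm:main} with Lemma~\ref{lem:sigma} we obtain
Conjecture~\ref{conj}(b).

\begin{cor}
\label{cor:all}
If $\sigma\tau<1$ and $-1\le\gamma\le1-2\sqrt{\sigma\tau}$, then $X_t$ has
moments of all orders.
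\end{cor}

\begin{example}
Let $\gamma\ge-1$. Since $\sigma_1=\sigma$ and
$\sigma_2=\sigma(1+\gamma)/(1-\sigma\tau)$, the third moment is finite when
$\sigma\tau<1$, and the fourth when $(2+\gamma)\sigma\tau<1$.
\end{example}

\begin{example}
Let $\gamma=1+2\rho$ with $0<\rho<1$. Then
$\sigma_j=j\sigma/(1-(j-1)\rho)$, and $m$ is admissible exactly when
$m<2+1/\rho$. At this endpoint Theorems~\ref{thm:frac} and~\ref{thm:main}
give the same integer moments.
\end{example}

\section{Hyperbolic Askey--Wilson processes}
\label{sec:hyp}

We now turn to the range $\rho>0$, $|1-\gamma|<2\rho$, where $\sigma\tau\ge1$
is allowed. Define two angles by
\begin{equation}
\label{eq:angles}
\cos\psi=\frac{1-\gamma}{2\rho},\quad0<\psi<\pi,\qquad\qquad
\frac{\sin\varphi}{\sin(\psi+\varphi)}=\rho,\quad0<\varphi<\pi-\psi.
\end{equation}
There is exactly one such $\varphi$, because
$\sin(\psi+\varphi)/\sin\varphi=\cos\psi+\cot\varphi\sin\psi$ decreases from
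$\infty$ to $0$ on the given interval. Put
\[
p^*=1+\frac{\pi-\psi}{\varphi}>2.
\]

\begin{thm}
\label{thm:exist}
Let $\sigma,\tau>0$ and $|1-\gamma|<2\sqrt{\sigma\tau}$. For every
$(\eta,\theta)$ in a nonempty open subset of $\mathbb{R}^2$ there is a
Markov quadratic harness with parameters $(\eta,\theta,\sigma,\tau,\gamma)$
such that, for $t>0$ and $p>0$, the moment $\EE|X_t|^p$ is finite if and
only if $p<p^*$.
\end{thm}

The plan of building a harness from a beta integral is that of Bryc and
Weso{\l}owski \cite{BW10,BW16}. The integral needed here is the
Askey--Wilson integral with base $e^{2i\varphi}$ on the unit circle.

Let $\omega=\pi+\varphi$. In the strip $0<\re z<\omega$ the hyperbolic gamma
function with periods $\varphi$ and $\pi$ is
\[
S(z)=\exp\int_0^\infty\left(
\frac{\sinh((\omega-2z)v)}{2\sinh(\varphi v)\sinh(\pi v)}
-\frac{\omega-2z}{2\pi\varphi v}\right)\frac{dv}v.
\]
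It has no zeros there, and $S(\bar z)=\overline{S(z)}$. From \cite{Ru97} we
recall that
\begin{gather}
\label{eq:shift}
S(z+\varphi)=2\sin z\;S(z)\qquad(0<\re z<\pi),\\
\label{eq:asym}
|S(z+iy)|\asymp e^{-(\omega-2\re z)|y|/(2\varphi)}
\qquad(z\text{ fixed},\ y\in\mathbb{R}),
\end{gather}
where $\asymp$ means that the ratio lies between two positive constants. A
symbol $\pm$ inside $S$ stands for the product over both signs. The
hyperbolic Askey--Wilson integral of Ruijsenaars and Stokman \cite{Ru03,St}
states that if $\re a_j>0$ and $\re(a_1+a_2+a_3+a_4)<\omega$, then
\begin{equation}
\label{eq:AW}
\int_0^\infty\prod_{j=1}^4S(a_j\pm iy)\,d\nu(y)
=\frac{\prod_{1\le j<k\le4}S(a_j+a_k)}{S(a_1+a_2+a_3+a_4)}.
\end{equation}
Here $d\nu(y)=c\sinh(2y)\sinh(2\pi y/\varphi)\,dy$, and $c>0$ depends only
on $\varphi$.

By \eqref{eq:shift}, raising one parameter by $\varphi$ inserts a linear
factor into the measure:
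\begin{equation}
\label{eq:insert}
S(a+\varphi\pm iy)=2(\cosh2y-\cos2a)\,S(a\pm iy).
\end{equation}
So moments can be read off from \eqref{eq:AW}. For $0<\alpha<\pi$ let
\[
p_\alpha(y,y')=\frac{S(\alpha/2\pm iy\pm iy')}{S(\alpha)}>0,\qquad
\Pi_\alpha(\xi,\xi')=\xi^2+\xi'^2-2\xi\xi'\cos\alpha-\sin^2\alpha,
\]
the numerator of $p_\alpha$ being a product of four factors.

\begin{lem}
\label{lem:bridge}
Let $\alpha,\beta>0$ with $\delta=\alpha+\beta<\pi-\varphi$. Let
$y',y''\ge0$, and put $\xi'=\cosh2y'$ and $\xi''=\cosh2y''$. Then
\begin{equation}
\label{eq:bridge}
\frac{p_\alpha(y',y)\,p_\beta(y,y'')}{p_\delta(y',y'')}\,d\nu(y)
\end{equation}
is a probability measure on $(0,\infty)$. Under this measure
$\xi=\cosh2y$ satisfies
\[
\EE\xi=\frac{\xi'\sin\beta+\xi''\sin\alpha}{\sin\delta},\qquad
\Var\xi=\frac{\sin\alpha\sin\beta\sin\varphi}{\sin(\delta+\varphi)}\cdot
\frac{\Pi_\delta(\xi',\xi'')}{\sin^2\delta},
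\]
and $\EE\xi^p<\infty$ if and only if $p<1+(\pi-\delta)/\varphi$.
\end{lem}
\begin{proof}
Apply \eqref{eq:AW} with $a_1,a_2=\alpha/2\pm iy'$ and
$a_3,a_4=\beta/2\pm iy''$. This shows that the total mass is $1$.

As $\delta+2\varphi<\omega$, we may raise $a_1$, or $a_2$, or both, by
$\varphi$. For $j=1,2$ let
\[
\ell_j=2\sin(a_j+a_3)\sin(a_j+a_4)=\xi''-\cos(2a_j+\beta).
\]
Then \eqref{eq:shift}, \eqref{eq:AW} and \eqref{eq:insert} give
\[
\EE[\xi-\cos2a_j]=\frac{\sin\alpha}{\sin\delta}\,\ell_j,\qquad
\EE[(\xi-\cos2a_1)(\xi-\cos2a_2)]
=\frac{\sin\alpha\sin(\alpha+\varphi)}{\sin\delta\sin(\delta+\varphi)}\,
\ell_1\ell_2.
\]
The mean follows from the first formula and the identity
$\sin\delta\cos(\alpha+v)=\sin\beta\cos v+\sin\alpha\cos(\delta+v)$ with
$v=2iy'$. The variance is the second expectation minus the product of the
two first ones. To simplify it, use $\ell_1\ell_2=\Pi_\delta(\xi',\xi'')$
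and
\[
\sin(\alpha+\varphi)\sin\delta-\sin\alpha\sin(\delta+\varphi)
=\sin\beta\sin\varphi.
\]
Finally, by \eqref{eq:asym} the Lebesgue density of \eqref{eq:bridge} is of
exact order $e^{-2(\omega-\delta)y/\varphi}$ as $y\to\infty$, while
$\xi\asymp e^{2y}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By rescaling time we may assume that $\sigma=\tau=\rho$. Fix
$Y_0,Y_\psi>0$. For $0=v_0<v_1<\dots<v_k<v_{k+1}=\psi$ consider the density
\[
\frac1{p_\psi(Y_0,Y_\psi)}\prod_{j=0}^kp_{v_{j+1}-v_j}(y_j,y_{j+1}),
\qquad y_0=Y_0,\quad y_{k+1}=Y_\psi,
\]
with respect to $d\nu(y_1)\cdots d\nu(y_k)$. By Lemma~\ref{lem:bridge} these
are consistent probability laws. They define a Markov process
$(Y_v)_{0\le v\le\psi}$ with nonrandom endpoints. Let $0\le v'<v<v''\le\psi$,
and put $\alpha=v-v'$, $\beta=v''-v$ and $\delta=v''-v'$. Given the process
outside $(v',v'')$, the law of $Y_v$ is \eqref{eq:bridge} with $y'=Y_{v'}$
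and $y''=Y_{v''}$.

Put $\xi_v=\cosh2Y_v$ and $e_v=(\cos v,\sin v)$. Let $P\in\mathbb{R}^2$ be
the point with $P\cdot e_{v'}=\xi_{v'}$ and $P\cdot e_{v''}=\xi_{v''}$. For
any $0\le v_1<v_2\le\psi$,
\[
\Pi_{v_2-v_1}(P\cdot e_{v_1},P\cdot e_{v_2})=(|P|^2-1)\sin^2(v_2-v_1).
\]
So by Lemma~\ref{lem:bridge} the conditional mean and variance of $\xi_v$
are
\begin{equation}
\label{eq:rot}
P\cdot e_v\qquad\text{and}\qquad
\frac{\sin\alpha\sin\beta\sin\varphi}{\sin(\delta+\varphi)}\cdot
\frac{\Pi_\psi(P\cdot e_0,P\cdot e_\psi)}{\sin^2\psi}.
\end{equation}

It remains to change coordinates. The number
$\Pi=\Pi_\psi(\xi_0,\xi_\psi)$ is positive since $\xi_0,\xi_\psi>1$. Set
\[
t=\frac{\sin v}{\sin(\psi-v)},\qquad g=\frac{\sin(\psi-v)}{\sin\psi},\qquad
L=\sqrt{\rho\Pi},\qquad
X_t=\frac1L\Big(\frac{\xi_v}g-\xi_0-t\xi_\psi\Big).
\]
As $v$ runs over $(0,\psi)$, $t$ runs over $(0,\infty)$, and
$e_v=g\,(e_0+te_\psi)$. The claim about $\EE|X_t|^p$ is the case
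$\delta=\psi$ of Lemma~\ref{lem:bridge}.

Taking $v'=0$ and $v''=\psi$ in \eqref{eq:rot} gives $\EE X_t=0$, and by
\eqref{eq:angles} also $\EE X_t^2=t$. Taking only $v''=\psi$ shows that
$(X_t)$ is a martingale. Hence $\EE X_sX_t=\min(s,t)$.

Now let $0<v'<v''<\psi$, and let $(s,g')$ and $(u,g'')$ be the values of
$(t,g)$ at $v'$ and $v''$. Then
\[
P\cdot e_0=\xi_0+L\tD_{s,u},\qquad P\cdot e_\psi=\xi_\psi+L\Delta_{s,u},
\]
and the mean in \eqref{eq:rot} is \eqref{eq:mean}. Since
$1-\gamma=2\rho\cos\psi$, we have
$\Pi_\psi(P\cdot e_0,P\cdot e_\psi)=\Pi\,K(\tD_{s,u},\Delta_{s,u})$ with
\begin{equation}
\label{eq:etatheta}
\eta=\frac{2L}\Pi\,(\xi_0-\xi_\psi\cos\psi),\qquad
\theta=\frac{2L}\Pi\,(\xi_\psi-\xi_0\cos\psi).
\end{equation}
Taking determinants and dot products of the vectors $e_{v'},e_v,e_{v''}$
gives
\begin{gather*}
\sin\alpha=gg'(t-s)\sin\psi,\qquad \sin\beta=gg''(u-t)\sin\psi,\\
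\sin\delta=g'g''(u-s)\sin\psi,\qquad
\cos\delta=g'g''\big(1+su+(s+u)\cos\psi\big).
\end{gather*}
Because $\rho(\cos\psi+\cot\varphi\sin\psi)=1$, it follows that
\[
\frac{\rho\sin(\delta+\varphi)}{g'g''\sin\varphi}
=\rho(1+su)+\rho(s+u)\cos\psi+(1-\rho\cos\psi)(u-s)=D(s,u).
\]
So the variance in \eqref{eq:rot}, divided by $L^2g^2$, is \eqref{eq:var}.

Lastly, let $P_0$ be the point with $P_0\cdot e_0=\xi_0$ and
$P_0\cdot e_\psi=\xi_\psi$. By \eqref{eq:etatheta}, $(\eta,\theta)$ is an
invertible linear function of $P_0/\sqrt{|P_0|^2-1}$. The map
$P\mapsto P/\sqrt{|P|^2-1}$ is a homeomorphism of $\{|P|>1\}$. Hence
$(\eta,\theta)$ fills an open set as $\xi_0,\xi_\psi>1$ vary.
\end{proof}

These processes match Theorem~\ref{thm:main} at every integer.

\begin{cor}
\label{cor:sharp}
Let $\sigma,\tau>0$, $|1-\gamma|<2\sqrt{\sigma\tau}$, and let $m\ge2$ be an
integer. Every quadratic harness with these values of $\sigma$, $\tau$ and
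$\gamma$ has a finite $m$th moment if and only if $m<p^*$.
\end{cor}
\begin{proof}
The condition is necessary by Theorem~\ref{thm:exist}. For sufficiency take
$\sigma=\tau=\rho$, and note that
$\gamma=\sin(\psi-\varphi)/\sin(\psi+\varphi)$. As long as
$\psi+j\varphi<\pi$, induction on \eqref{eq:sigma} gives
\[
\sigma_j=\frac{\sin j\varphi}{\sin(\psi+j\varphi)},\qquad
1-\tau\sigma_j=
\frac{\sin\psi\,\sin(\psi+(j+1)\varphi)}{\sin(\psi+\varphi)\sin(\psi+j\varphi)}.
\]
Thus $m$ is admissible exactly when $\psi+(m-1)\varphi<\pi$, that is, when
$m<p^*$. If $m\ge3$ is admissible, then $\rho<1$ and $\gamma>1-2\rho>-1$, so
Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Fix $0<\rho<1$. Since $p^*$ is finite, the bound $\gamma\le1-2\rho$ in
Corollary~\ref{cor:all} cannot be raised. Next put $\chi=\pi-\psi-\varphi$,
so that $p^*=2+\chi/\varphi$ and $\sin\varphi=\rho\sin\chi$. As
$\gamma\uparrow1+2\rho$, both $\varphi$ and $\chi$ tend to $0$, and
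$p^*\to2+1/\rho$. Hence no exponent larger than $2+1/\rho$ can be used in
Theorem~\ref{thm:frac}. In particular, the optimal constant in front of
$1/\sqrt{\sigma\tau}$ is $1$.
\end{remark}

\begin{remark}
Two questions which go beyond Conjecture~\ref{conj} are not answered here.
We do not know whether Corollary~\ref{cor:sharp} holds for moments of
noninteger order. We also do not determine all pairs $(\eta,\theta)$ for
which a harness exists when $|1-\gamma|<2\rho$.
\end{remark}

\section{A uniqueness theorem}
\label{sec:unique}

In \cite{BW10} the Askey--Wilson processes are shown to be unique among
processes which are assumed to have moments of all orders. By
Corollary~\ref{cor:all}, square integrability is enough.

\begin{thm}
\label{thm:unique}
Let $\sigma\tau<1$ and $-1\le\gamma\le1-2\sqrt{\sigma\tau}$. All joint
moments of a quadratic harness are finite and are determined by
$(\eta,\theta,\sigma,\tau,\gamma)$. If some quadratic harness with these
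parameters is bounded at each time, then every quadratic harness with these
parameters has the same finite-dimensional distributions.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:sigma} and Corollary~\ref{cor:all},
Proposition~\ref{prop:conn} holds for every $n$. Let $0<t_1<\dots<t_k$.
Condition a monomial in $X_{t_1},\dots,X_{t_k}$ successively on
$\FF_{t_{k-1}},\dots,\FF_{t_1}$ and on the trivial $\sigma$-field $\FF_0$.
Each step replaces the last variable by a polynomial in the previous one,
with coefficients determined by the parameters. This proves the first
claim.

A random variable with the same moments as a bounded one is itself bounded,
and a compactly supported law on $\mathbb{R}^k$ is determined by its
moments. This proves the second claim.
\end{proof}

The processes of \cite{BW10} are Markov and bounded at each time. So
whenever one of them is defined on $(0,\infty)$ and has parameters in the
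range of Theorem~\ref{thm:unique}, it is the only square-integrable process
with its mean, its covariance, and the conditional moments \eqref{eq:mean}
and \eqref{eq:var}.

\begin{thebibliography}{99}

\bibitem{AW}
R.~Askey and J.~Wilson.
\newblock Some basic hypergeometric orthogonal polynomials that generalize
Jacobi polynomials.
\newblock {\em Mem. Amer. Math. Soc.}, 54(319), 1985.

\bibitem{BI}
C.~Berg and M.~E.~H. Ismail.
\newblock $q$-Hermite polynomials and classical orthogonal polynomials.
\newblock {\em Canad. J. Math.}, 48:43--63, 1996.

\bibitem{Bryc}
W.~Bryc.
\newblock On integrability of quadratic harnesses.
\newblock 2011.

\bibitem{BMW}
W.~Bryc, W.~Matysiak, and J.~Weso{\l}owski.
\newblock Quadratic harnesses, $q$-commutations, and orthogonal martingale
polynomials.
\newblock {\em Trans. Amer. Math. Soc.}, 359:5449--5483, 2007.

\bibitem{BW10}
W.~Bryc and J.~Weso{\l}owski.
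\newblock Askey--Wilson polynomials, quadratic harnesses and martingales.
\newblock {\em Ann. Probab.}, 38:1221--1262, 2010.

\bibitem{BW12}
W.~Bryc and J.~Weso{\l}owski.
\newblock Stitching pairs of L\'evy processes into harnesses.
\newblock {\em Stochastic Process. Appl.}, 122:2854--2869, 2012.

\bibitem{BW16}
W.~Bryc and J.~Weso{\l}owski.
\newblock Wilson's $6$-$j$ laws and stitched Markov processes.
\newblock {\em Theory Probab. Appl.}, 60, 2016.

\bibitem{BW17}
W.~Bryc and J.~Weso{\l}owski.
\newblock Asymmetric simple exclusion process with open boundaries and
quadratic harnesses.
\newblock {\em J. Stat. Phys.}, 167:383--415, 2017.

\bibitem{KS}
J.~S. Kim and D.~Stanton.
\newblock Bootstrapping and Askey--Wilson polynomials.
\newblock {\em J. Math. Anal. Appl.}, 421:501--520, 2015.

\bibitem{Ru97}
S.~N.~M. Ruijsenaars.
\newblock First order analytic difference equations and integrable quantum
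systems.
\newblock {\em J. Math. Phys.}, 38:1069--1146, 1997.

\bibitem{Ru03}
S.~N.~M. Ruijsenaars.
\newblock A generalized hypergeometric function III. Associated Hilbert
space transform.
\newblock {\em Comm. Math. Phys.}, 243:413--448, 2003.

\bibitem{St}
J.~V. Stokman.
\newblock Hyperbolic beta integrals.
\newblock {\em Adv. Math.}, 190:119--160, 2005.

\end{thebibliography}

\end{document}
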